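\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Corollary to Main Theorem}
\newcommand{\subs}[2]{\left[\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right]}

\title{A direct construction of universal cycles on the 4-subsets of $[n]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a universal cycle on the 4-subsets of $[n]$ for every $n\ge 18$ with $n\equiv 2\pmod 8$. This gives a short proof of the main theorem of Rudoy's inductive approach, and supplies the two base cases that his induction assumes. The construction uses two patterns of length eight, one of length six, and four short strings. The only result it relies on is Euler's theorem for directed graphs.
\end{abstract}

\section{Introduction}

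Write the digits $0123402413$ around a circle. The ten pairs of neighbors are then exactly the ten 2-subsets of $\{0,1,2,3,4\}$. In general, let $\subs nk$ be the family of $k$-subsets of $[n]=\{0,\dots,n-1\}$. A \emph{universal cycle}, or \emph{ucycle}, on $\subs nk$ is a cyclic sequence of length $\binom nk$ in which each of these subsets occurs once as $k$ consecutive symbols.

Chung, Diaconis, and Graham \cite{C} introduced ucycles as analogues of de Bruijn cycles \cite{B}. They observed that a ucycle on $\subs nk$ can exist only if $k$ divides $\binom{n-1}{k-1}$, and conjectured the converse for $n$ large in terms of $k$. For $k=4$, the condition says that $n$ is odd or $n\equiv2\pmod 8$. Jackson \cite{J} dealt with $k=3$, and with $k=4$ for odd $n\ge9$. Hurlbert \cite{H} treated $k\in\{3,4,6\}$ for large $n$ coprime to $k$.

For the remaining residue class when $k=4$, the main theorem of Rudoy \cite{R} provides an induction step.

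\begin{theo}[Rudoy]\label{rudoy}
Let $a$ and $b$ be positive multiples of $8$ with $3\nmid a+1$ and $3\nmid b+1$. If $\subs{a+2}4$ and $\subs{b+2}4$ have universal cycles, then so does $\subs{a+b+2}4$.
\end{theo}

His proof develops a product theorem for interleaved cycles, builds ``benign'' ucycles on pairs in order to join the resulting pieces, and uses Jackson's theorem for $k=3$. The base cases $n=18$ and $n=26$ are left as hypotheses.

Glock, Joos, K\"uhn, and Osthus \cite{G} later proved the conjecture for all $k$. Their argument rests on the existence theorem for hypergraph $F$-designs, and gives Theorem \ref{rudoy} only when $a+b$ is sufficiently large. Both \cite{R} and \cite{G} also report unpublished work of Jackson on $k=4$ and $k=5$. We have not seen that work, and so claim no priority for the statement of the following theorem.

\begin{main}
If $n\ge18$ and $n\equiv2\pmod 8$, then $\subs n4$ has a universal cycle.
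\end{main}

\begin{maincor}
For all positive multiples $a$ and $b$ of $8$, there is a universal cycle on $\subs{a+b+2}4$. In particular, Theorem \ref{rudoy} holds.
\end{maincor}

The plan is to split the symbols into pairs, and to sort the 4-sets by the number of pairs they meet. Sets meeting four pairs fall into cycles of length eight, and sets meeting three pairs fall into cycles of length six. Rearranging some of the latter makes room for the sets meeting two pairs.

Several ingredients are borrowed. The reduction to an Euler circuit is the classical method for de Bruijn cycles, and does the job of Rudoy's cycle addition. Working with translates modulo $n$ follows Jackson and Hurlbert. Attaching short cycles to a connected core is also the strategy of \cite{G}. The two cycles of length eight are, in another notation, the cycles $00001111$ and $01011010$ of the complementing shift register (see \cite{Go}). Doubling points and trading blocks are standard devices of design theory.

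\section{Definitions}

\subsection{General}
Fix $n=2m$, where $m\ge9$ and $m\equiv1\pmod4$. We view the symbols as residues modulo $n$, placed in order around a circle, and write $x'=x+m$ for the point opposite $x$. The pair $\{x,x'\}$ is a \textbf{diameter}. Since $m$ is odd, each diameter contains exactly one even point.

A 4-set lies \textbf{over} the set of diameters that it meets. There are $16$ sets over any four diameters, $12$ over any three, and one over any two.

\subsection{Strings and Cycles}
A \textbf{cycle} is a string read cyclically, and is written in parentheses. A \textbf{$j$-block} of a string or cycle is a sequence of $j$ consecutive symbols. Blocks may wrap around in a cycle, but not in a string. A \textbf{window} is the set of symbols in a 4-block. A collection of strings and cycles \textbf{covers} a family of 4-sets if its windows are precisely the members of that family, each occurring once.

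The \textbf{graph} of a collection has the 3-blocks as vertices, and an arc from $x_1x_2x_3$ to $x_2x_3x_4$ for each 4-block $x_1x_2x_3x_4$. Each string traces a walk in this graph, and each cycle traces a closed walk. When speaking of connectedness, we ignore the directions of arcs.

\begin{lem}\label{euler}
There is a ucycle on $\subs n4$ if some collection of strings and cycles has the following properties:
\begin{enumerate}
\item it covers $\subs n4$;
\item the first 3-blocks of its strings form the same multiset as their last 3-blocks;
\item its graph is connected.
\end{enumerate}
\end{lem}
\begin{proof}
By property 2, every vertex has equal indegree and outdegree. By Euler's theorem, a connected directed graph with this property has a closed walk using each arc once. The first symbols of the successive vertices of that walk form a cycle whose 4-blocks are those of the collection. By property 1, it is a ucycle.
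\end{proof}

\section{Octagons and Hexagons}

\subsection{Construction}
Given four diameters, list their points in circular order as $e_0,\dots,e_7$, with indices modulo 8, so that $e_{i+4}=e_i'$. Advancing the index in steps of 1 and of 5 gives the \textbf{convex octagon} and the \textbf{star octagon},
\[
(e_0\,e_1\,e_2\,e_3\,e_0'\,e_1'\,e_2'\,e_3')
\qquad\text{and}\qquad
(e_0\,e_1'\,e_2\,e_3'\,e_0'\,e_1\,e_2'\,e_3).
\]
Up to rotation, neither depends on which point is called $e_0$.

Given points $p,q,r$ on three different diameters, define the \textbf{hexagon}
\[
H(p,q,r)=(p\,q\,r\,p'\,r'\,q').
\]

\subsection{Properties}
\begin{lem}\label{oct}
The two octagons on four diameters cover the sets over those diameters.
\end{lem}
\begin{proof}
In terms of indices, the windows are the eight translates of $\{0,1,2,3\}$ and the eight translates of $\{0,5,2,7\}$ modulo 8. These 16 sets are distinct, and each meets all four diameters.
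\end{proof}

\begin{lem}\label{hex}
The hexagons $H(p,q,r)$ and $H(p',q,r')$ cover the sets over the diameters through $p,q,r$.
\end{lem}
\begin{proof}
Such a set consists of one whole diameter and one point from each of the other two. The table gives these two points for every window, and all twelve possibilities appear.
\[
\begin{array}{c|ccc}
\text{whole diameter} & \{p,p'\} & \{q,q'\} & \{r,r'\}\\ \hline
H(p,q,r) & qr,\ q'r' & pr,\ pr' & p'q,\ p'q'\\
H(p',q,r') & qr',\ q'r & p'r',\ p'r & pq,\ pq'
\end{array}
\]
\end{proof}

Call a triple $(p,q,r)$ \textbf{narrow} if $q=p+i$ and $r=p+j$ for integers $0<i<j\le m-2$.

\begin{lem}\label{narrow}
If $(p,q,r)$ is narrow, then $pqr$ is a block of a convex octagon, and $pq'r$ and $p'qr'$ are blocks of a star octagon. Moreover, any three diameters carry a narrow triple.
\end{lem}
\begin{proof}
On the four diameters through $p$, $q$, $r$, and $p+m-1$, we may take $(e_0,e_1,e_2)=(p,q,r)$. The three blocks can then be read off from the octagons.

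Three diameters cut the circle into arcs of lengths $f,g,h,f,g,h$ with $f+g+h=m$. We may assume that $h\ge2$. The endpoints of two successive arcs of lengths $f$ and $g$ then form a narrow triple.
\end{proof}

\section{Trading Hexagons}\label{trading}

No octagon or hexagon has a window over two diameters. To obtain these windows, we exchange certain hexagons for strings.

\subsection{Construction}
The list $2,4,\dots,m-1$ has an even number of terms, at least four. Split it into the pairs
\[
(s,t)=(2,8),\ (4,6),\ (10,12),\ (14,16),\ \dots,
\]
in which the terms beyond 8, if there are any, are paired consecutively. Every pair satisfies $s<t<m$ and $t\ne2s$.

For each pair $(s,t)$ and each even point $w$, put
\[
x=w+s,\qquad y=w+t,\qquad z=w+s+t,
\]
and call $(w,x,y,z)$ a \textbf{frame}. Its \textbf{triangles} are the two sets $\{v,x,y\}$ with $v\in\{w,z\}$, and its \textbf{edges} are the two sets $\{v,x\}$ with $v\in\{w,z\}$. To the frame we assign four strings:
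\begin{align*}
S_w&=w\,x\,w'\,x'\,y\,w\,y', & T&=z'\,z\,x\,y'\,y\,w,\\
S_z&=z\,x\,z'\,x'\,y\,z\,y', & U&=z'\,x'\,x\,y'\,w'\,w.
\end{align*}

\subsection{Properties}
\begin{lem}\label{frames}
Taken over all frames, the edges list every pair of even points exactly once, and the triangles are all different. The three distances in a triangle, measured along the circle, are distinct.
\end{lem}
\begin{proof}
A pair of even points can be written in exactly one way as $\{u,u+d\}$ with $d\in\{2,4,\dots,m-1\}$. The edges of a frame are $\{w,w+s\}$ and $\{x,x+t\}$, which proves the first claim.

The triangles are $w+\{0,s,t\}$ and $x+\{0,t-s,t\}$. As $t<m$, the distances in each are $s$, $t-s$, and $t$, and these are distinct because $t\ne2s$. A triangle therefore determines $t$, hence $s$, and also the point $u$ for which its longest side is $\{u,u+t\}$. Its third point is either $u+s$, in which case $u=w$, or $u+t-s$, in which case $u=x$. So it arises only once.
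\end{proof}

\begin{lem}\label{trade}
The four strings of a frame cover the windows of $H(w',x',y)$ and $H(z',x',y)$, together with $\{w,w',x,x'\}$ and $\{z,z',x,x'\}$.
\end{lem}
\begin{proof}
Let $v\in\{w,z\}$. The first window of $S_v$ is $\{v,v',x,x'\}$. Deleting the first symbol of $S_v$ leaves $x\,v'\,x'\,y\,v\,y'$, which is the hexagon $H(v',x',y)$ cut open. The table locates the three windows lost in the cut.
\[
\begin{array}{c|ccc}
 & \{v,x,y,y'\} & \{v,v',x,y'\} & \{v',x,x',y'\}\\ \hline
v=z & \text{second of }T & \text{first of }T & \text{first of }U\\
v=w & \text{third of }T & \text{third of }U & \text{second of }U
\end{array}
\]
Each window of $T$ and $U$ is used once.
\end{proof}

\begin{lem}\label{balance}
Taken over all frames, the first 3-blocks of the strings form the same multiset as their last 3-blocks.
\end{lem}
\begin{proof}
The last 3-blocks of $S_w,S_z,T,U$ are, respectively,
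\[
ywy'=zxz'-s,\qquad yzy'=wxw'+t,
\]
\[
y'yw=z'zx-s,\qquad y'w'w=z'x'x-s,
\]
where a translation acts on each symbol. These are even translates of the first 3-blocks of $S_z,S_w,T,U$. An even translation permutes the frames with a given $(s,t)$, so the two multisets agree.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Choosing the Pieces}
Call a set of three diameters \textbf{ordinary} if its three even points do not form a triangle of any frame. Let $\mathcal C$ be the collection consisting of:
\begin{enumerate}
\item[(i)] both octagons on every set of four diameters;
\item[(ii)] for every ordinary set of three diameters, the hexagons $H(p,q,r)$ and $H(p',q,r')$, where $(p,q,r)$ is one narrow triple chosen on those diameters;
\item[(iii)] for every frame, the strings $S_w,S_z,T,U$, the hexagon $H(z,x',y')$, and the cycle $(x\,y\,w'\,y'\,x'\,w)$, which is $H(w,x',y')$ written backwards.
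\end{enumerate}
In (ii), we include $(0,1,2)$ and $(0,2,4)$ among the chosen triples. The even points on their diameters are $\{0,m+1,2\}$ and $\{0,2,4\}$. These sets are different and each has two equal distances, so both choices are allowed by Lemma \ref{frames}.

\subsection{Joining the Pieces}
\begin{proof}[Proof of the Main Theorem]
We check that $\mathcal C$ has the three properties in Lemma \ref{euler}.

\emph{Property 1.} By Lemmas \ref{oct} and \ref{hex}, part (i) covers the sets over four diameters, and part (ii) covers the sets over ordinary sets of three diameters. Now consider a frame. By Lemma \ref{hex}, the sets over the diameters through its triangle $\{v,x,y\}$ are covered by $H(v,x',y')$ and $H(v',x',y)$. Part (iii) contains the first of these hexagons, up to a reversal that does not affect its windows. By Lemma \ref{trade}, the strings supply exactly the windows of the second and the set $\{v,v',x,x'\}$, for both values of $v$. By Lemma \ref{frames}, part (iii) therefore covers the remaining sets over three diameters and all sets over two.

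\emph{Property 2.} This is Lemma \ref{balance}.

\emph{Property 3.} Describe a set of four diameters by integers $0\le e_0<e_1<e_2<e_3<m$. Changing one $e_i$ while keeping these inequalities alters two symbols of each octagon, four places apart. The 3-block between them is unchanged, so the old and new octagons lie in the same component of the graph. Setting $e_0=0$, $e_1=1$, $e_2=2$, $e_3=3$ in turn shows that all convex octagons lie in one component, and that all star octagons lie in one component.

These two components coincide. Indeed, $\mathcal C$ contains
\[
H(0,2,4)=(0\;2\;4\;0'\;4'\;2')
\qquad\text{and}\qquad
H(0',1,2')=(0'\;1\;2'\;0\;2\;1'),
\]
which share the block $2'\,0\,2$. By Lemma \ref{narrow}, the first shares $0\,2\,4$ with a convex octagon, and the second shares $0'\,1\,2'$ with a star octagon.

Call this component $K$. By Lemma \ref{narrow}, it contains $pqr$, $pq'r$, and $p'qr'$ for every narrow triple $(p,q,r)$. Hence it contains all the hexagons in (ii). For any frame, the triples
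\[
(z,x',y')=z+(0,\,m-t,\,m-s),\qquad (x,y,w')=x+(0,\,t-s,\,m-s)
\]
are narrow, since $2\le s<t<m$. They provide a vertex of $K$ in each of the six pieces in (iii):
\[
\begin{array}{c|lll}
(p,q,r) & pqr & pq'r & p'qr'\\ \hline
(z,x',y') & zx'y'\text{ in }H(z,x',y') & zxy'\text{ in }T & z'x'y\text{ in }S_z\\
(x,y,w') & xyw'\text{ in }(x\,y\,w'\,y'\,x'\,w) & xy'w'\text{ in }U & x'yw\text{ in }S_w
\end{array}
\]
So $K$ is the whole graph, and Lemma \ref{euler} gives a ucycle on $\subs n4$.
\end{proof}

\begin{proof}[Proof of the Corollary]
If $a$ and $b$ are positive multiples of 8, then $n=a+b+2$ is at least 18 and is congruent to 2 modulo 8.
\end{proof}

\section{Future Directions}

\subsection{The $n=10$ case}
For $n=10$, the only pair available in Section \ref{trading} is $(s,t)=(2,4)$. Here $t=2s$, so different frames share triangles and the construction does not apply. This value plays no part in Theorem \ref{rudoy}, and a computer example due to Jackson is reported in \cite{N}. It would be pleasant to have a trade that handles it as well.

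\subsection{Larger $k$}
One can sort $k$-sets by the diameters they meet for any $k$. For $k=4$, only the unions of two diameters failed to fall into short cycles, and one trade was enough to place them. We do not know whether similar trades give direct constructions for larger $k$ when $n$ and $k$ have a common factor.

\end{document}
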